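# A Short Proof That Games with Possibly Unaware Players Have Sequential Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rêgo and Halpern showed that every game with awareness has a generalized sequential equilibrium. We give a short proof that relies only on Brouwer's fixed-point theorem. Payoffs are read as probabilities of winning, and each move is played, up to a little noise, with its conditional probability given a win. A one-paragraph calculation shows that no change of strategy gains much against such a profile, at any information set. Letting the noise vanish gives the equilibrium. The same calculation proves the existence of conditional sequential equilibrium when each information set has finitely many histories that are considered possible. An example shows that this proviso cannot be dropped.

## 1 INTRODUCTION

The classical theory of extensive games has all players reasoning about one game tree. This is a poor description of players who overlook some moves, or who suspect that their opponents do. Halpern and Rêgo [2007] model such players by a *game with awareness*: a countable collection of finite games, together with a function saying, at each decision node of each game, where the player to move believes she is. Rêgo and Halpern [2007] extend sequential equilibrium [Kreps and Wilson 1982] to this model. Their main result is that every game with awareness has a *generalized sequential equilibrium*.

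Their proof, the only one we know of for this model, has several layers. The games are glued into one infinite game with countably many players. Sequential equilibria of that game need not have the right beliefs, so they introduce *conditional sequential equilibrium* and prove a correspondence theorem. They then pass to the multiagent normal form and use the existence of Nash equilibrium with countably many players to obtain a perfect equilibrium. Finally, they turn the perfect equilibrium into a conditional sequential equilibrium. The last two steps are given as modifications of proofs in [Myerson 1991].

We replace these layers by one equation. Think of a player's payoff as her probability of winning a prize in the game that she believes she is playing. We look for a strategy profile in which, at each information set $I$,

$$
\text{probability of move } a \;=\; (1-\varepsilon)\Pr(a \mid I \text{ is reached and she wins})+\frac{\varepsilon}{\text{number of moves at } I}.
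$$

Brouwer's theorem solves this equation at any finite number of information sets. At a solution, changing behavior at $d$ information sets multiplies a player's conditional chance of winning by at most $(1-\varepsilon)^{-d}$. A single limit removes the noise and takes in all the information sets. The proof constructs no auxiliary game, uses no other solution concept or equilibrium existence theorem, and never computes a best response.

The ingredients have precedents. Taking limits of completely mixed profiles goes back to Selten [1975], and profiles that are approximately optimal at every information set are studied by Myerson and Reny [2020]. Our equation describes a rest point of a discrete replicator dynamic with mutation. Hofbauer and Sigmund [1998] use rest points of a perturbed replicator equation to prove that Nash equilibria exist; see also [Bauer, Broom, and Alonso 2019]. Without the noise, the right-hand side is the transformation of Baum and Eagon [1967], known in reinforcement learning as reward weighting [Dayan and Hinton 1997].

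For finite standard games, the argument closest in outline to ours is that of McKelvey and Palfrey [1998], who take limits of logit equilibria. Other direct existence proofs are given by Chakrabarti and Topolyan [2016] and by Cao and Dang [2025]. Arguments that work one information set at a time usually establish that single moves are optimal in the limit. They then need the one-shot deviation principle for consistent beliefs [Hendon, Jacobsen, and Sloth 1996] to handle changes of a whole strategy. Here that work is done before the limit, by Lemma A.1, which involves neither beliefs nor continuation values. The lemma can be seen as a multiplicative counterpart of the regret decomposition of Zinkevich et al. [2007].

Section 2 recalls the model. Section 3 defines generalized sequential equilibrium and states the main theorem. Section 4 treats conditional sequential equilibrium, which the main theorem no longer needs, and Section 5 concludes. All proofs are in the Appendix. The proof of the main theorem is entirely contained in Section A.1.

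## 2 GAMES WITH AWARENESS

An extensive game is a tree of *histories*, which are finite sequences of moves. The terminal histories are called *runs*, and $u_i(z)$ is player $i$'s payoff at the run $z$. The histories where $i$ moves are partitioned into *information sets*. All histories in an information set $I$ have the same set $M_I$ of available moves. A run goes *through* a set of histories if it has a prefix in that set.

The game has *perfect recall* if any two histories in an information set of $i$ give the same ordered list of $i$'s earlier information sets and the moves she made there [Osborne and Rubinstein 1994]. As in [Rêgo and Halpern 2007], every move of nature has positive probability.

An *augmented game* is a finite extensive game with perfect recall whose decision nodes are labeled by awareness levels. A *game with awareness* is a triple $\Gamma^*=(\mathcal G,\Gamma^m,\mathcal F)$, where

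- $\mathcal G$ is a countable set of augmented games, containing the modeler's game $\Gamma^m$;
- if player $i$ moves at history $h$ of $\Gamma^+\in\mathcal G$, then $\mathcal F(\Gamma^+,h)=(\Gamma',I)$ for some $\Gamma'\in\mathcal G$ and some information set $I$ of $i$ in $\Gamma'$.

The interpretation is that, at $h$, player $i$ takes herself to be at $I$ in $\Gamma'$. We call a pair $(\Gamma',I)$ in the range of $\mathcal F$ a *view*. Views index the *generalized information sets* of Rêgo and Halpern. We regard the trees of different games as disjoint, so that a view can be denoted by $I$ alone.

The model imposes a list of consistency conditions. We need only three of their consequences, for a game $\Gamma'$ that contains a view. The labels in parentheses are those of [Halpern and Rêgo 2007].

- **P1.** If $I$ is a view in $\Gamma'$, then the histories $h$ of $\Gamma'$ with $\mathcal F(\Gamma',h)=(\Gamma',I)$ are exactly those in $I$. (The two inclusions are C4 and C7.)
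- **P2.** If $J$ is the view held at a history $h$ of $\Gamma'$, then every move in $M_J$ is available at $h$. (This is what allows strategies to be played in $\Gamma'$. It follows from C1, C2, C6, and A10.)
- **P3.** Every view in $\Gamma'$ contains a history along which each player's move belongs to $M_J$, where $J$ is the view she holds when making it. (This is C9.)

Other models of unawareness in extensive games have been developed by Feinberg [2021] and by Heifetz, Meier, and Schipper [2013]. We do not use their results.

## 3 GENERALIZED SEQUENTIAL EQUILIBRIUM

### 3.1 STRATEGIES, BELIEFS, AND EQUILIBRIUM

A *generalized strategy profile* $\sigma$ assigns to each view $I$ a probability distribution $\sigma_I$ on $M_I$. This distribution is used at every history, in every game, where the view $I$ is held. The *local strategy* of $i$ in $\Gamma'$ consists of the distributions at $i$'s views in $\Gamma'$. We write $\sigma/\tau$ for the result of replacing that local strategy by $\tau$.

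In a game containing a view, let $\Pr_\sigma(h)$ be the product of the probabilities of the moves in $h$, and let $\Pr_\sigma(I)=\sum_{h\in I}\Pr_\sigma(h)$. Let $\Pr_\sigma(z\mid h)$ be the product of the probabilities of the moves leading from $h$ to $z$, or $0$ if $h$ is not a prefix of $z$.

A *generalized belief system* $\mu$ assigns to each view $I$ a probability distribution $\mu_I$ on $I$. If $I$ is a view of $i$ in $\Gamma'$, put

$$
\mathrm{EU}(\sigma,\mu\mid I)=\sum_{h\in I}\mu_I(h)\sum_z \Pr\nolimits_\sigma(z\mid h)\,u_i(z),
$$

where the runs and payoffs are those of $\Gamma'$.

The profile $\sigma$ is *completely mixed* if $\sigma_I(a)>0$ for every view $I$ and every $a\in M_I$. In that case $\Pr_\sigma(I)>0$ by P3, and the *Bayes beliefs* of $\sigma$ are $\mu_I(h)=\Pr_\sigma(h)/\Pr_\sigma(I)$.

**Definition 3.1:** A pair $(\sigma,\mu)$ is a *generalized sequential equilibrium* if it has the following two properties.

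- *Consistency.* It is the pointwise limit of pairs $(\sigma^n,\mu^n)$, where $\sigma^n$ is completely mixed and has Bayes beliefs $\mu^n$.
- *Sequential rationality.* For every view $I$ of a player $i$ in a game $\Gamma'$, and every local strategy $\tau$ of $i$ in $\Gamma'$,
$$\mathrm{EU}(\sigma/\tau,\mu\mid I)\le \mathrm{EU}(\sigma,\mu\mid I).$$

When $\sigma$ is itself completely mixed, consistency says just that its Bayes beliefs are $\mu$.

### 3.2 EXISTENCE

**Theorem 3.2** [Rêgo and Halpern 2007]**:** *Every game with awareness has a generalized sequential equilibrium.*

To see why conditioning on a win helps, consider a player with a single decision, whose move $a$ wins with probability $u(a)>0$. If she plays $\sigma$, she wins with probability $v=\sum_a\sigma(a)u(a)$. Given a win, she has played $a$ with probability $\sigma(a)u(a)/v$. Dropping the noise term from our equation gives

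$$\sigma(a)\ge(1-\varepsilon)\,\sigma(a)u(a)/v.$$

The noise ensures that $\sigma(a)>0$, so $u(a)\le v/(1-\varepsilon)$ for every move $a$. In a game tree, perfect recall lets us repeat this cancellation at one information set after another, losing a factor $1-\varepsilon$ each time.

## 4 CONDITIONAL SEQUENTIAL EQUILIBRIUM

Rêgo and Halpern derive Theorem 3.2 from an existence theorem for standard games with countably many players. That theorem is of independent interest, and our method gives it too.

In this section, $\Gamma$ is a standard extensive game with countably many histories. So that expected payoffs are defined, we take it that every play ends in a run, and that $\sum_z\Pr_\sigma(z\mid h)u_i(z)$ always converges absolutely.

A *possibility system* $\mathcal K$ selects a nonempty subset $\mathcal K(I)$ of each information set $I$, in such a way that the player moving at $I$ gets the same payoff on all runs through $I\setminus\mathcal K(I)$. A *conditional sequential equilibrium* with respect to $\mathcal K$ is defined as in Definition 3.1, with information sets for views and behavioral strategies for local strategies. The difference is that $\mu_I$ is a distribution on $\mathcal K(I)$, and Bayes beliefs are obtained by conditioning on $\mathcal K(I)$. Taking $\mathcal K(I)=I$ gives ordinary sequential equilibrium.

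**Theorem 4.1:** *Suppose that $\Gamma$ has perfect recall and countably many players, that (a) every player has finitely many pure strategies, and that (b) every player's expected payoff is a function of the strategies of finitely many players. If $\mathcal K$ is a possibility system with every $\mathcal K(I)$ finite, then $\Gamma$ has a conditional sequential equilibrium with respect to $\mathcal K$.*

Theorem 4.1 of [Rêgo and Halpern 2007] does not require $\mathcal K(I)$ to be finite. Its proof takes a pointwise limit of beliefs, and on an infinite set such a limit can lose mass. The sets $\mathcal K(I)$ are finite in their application to games with awareness, so their main result is unaffected. Without finiteness, however, the statement is false, even for $\mathcal K(I)=I$.

**Theorem 4.2:** *There is a game with perfect recall and countably many players that satisfies (a) and (b) and has no sequential equilibrium.*

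## 5 CONCLUSIONS

Generalized sequential equilibria can be obtained directly in the players' own games, from one explicit map and one limit. The proof uses only that there are countably many finite games with perfect recall, linked by a function satisfying P1–P3. It never compares the payoffs, or nature's probabilities, of two different games. It therefore also applies when the players disagree about these.

## A PROOF OF THEOREMS

We use Brouwer's theorem in the following form: a continuous map from a nonempty compact convex subset of a Euclidean space to itself has a fixed point.

### A.1 PROOF OF THEOREM 3.2

Let $\mathcal J$ be a finite family of disjoint nonempty sets of nonterminal histories in one game tree. The *record* of a history lists, in order, the pairs $(J,a)$ such that it makes move $a$ at a prefix lying in $J\in\mathcal J$. We say that $\mathcal J$ has *perfect recall* if, for each $J\in\mathcal J$, the histories in $J$ have the same record and the same finite set $M_J$ of moves. Records grow along a run, so in that case no run meets a member of $\mathcal J$ twice. In a game with perfect recall, every finite family of information sets of one player has perfect recall.

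Given summable weights $w(z)\ge0$ on the runs, let $w(J)$ be the total weight of the runs through $J$. Let $w(J,a)$ be the total weight of those that make move $a$ there.

**Lemma A.1:** *Let $\mathcal J$ have perfect recall, and let $0<\lambda\le1$. For each $J\in\mathcal J$, let $\sigma_J$ and $\tau_J$ be distributions on $M_J$ such that, for all $a\in M_J$,*

$$
\sigma_J(a)>0\quad\text{and}\quad \lambda\, w(J,a)\le\sigma_J(a)\,w(J). \tag{1}
$$

*Fix $I\in\mathcal J$. For a run $z$ through $I$, let $L(z)$ be the product of the ratios $\tau_J(a)/\sigma_J(a)$ over the entries $(J,a)$ of its record, from $I$ onward. Then*

$$
\lambda^{|\mathcal J|}\sum_{z\text{ through }I}w(z)L(z)\le w(I).
$$

**Proof:** List $I$ and the members of $\mathcal J$ whose record mentions $I$ as $J_1,\dots,J_m$, in nondecreasing order of record length. A run through any of them goes through $I$, and meets them in increasing order of index. Let $L_k(z)$ be the product of those factors of $L(z)$ that come from $J_1,\dots,J_k$, and put $S_k=\sum_{z\text{ through }I}w(z)L_k(z)$. Thus $S_0=w(I)$, and $S_m$ is the sum to be bounded.

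The sums $S_{k-1}$ and $S_k$ differ only on the runs through $J=J_k$. On these runs $L_{k-1}$ is determined by the record of $J$, so it is a constant $c\ge0$. They contribute $c\,w(J)$ to $S_{k-1}$. By (1), their contribution to $S_k$ is

$$
c\sum_{a\in M_J}\tau_J(a)\frac{w(J,a)}{\sigma_J(a)}\le \frac{c\,w(J)}{\lambda}.
$$

The other terms are nonnegative, so $\lambda S_k\le S_{k-1}$. Since $m\le|\mathcal J|$, the lemma follows. ∎

**Theorem 3.2:** *Every game with awareness has a generalized sequential equilibrium.*

**Proof:** Adding a constant to the payoffs of a game in $\mathcal G$ does not affect Definition 3.1, so assume that all payoffs are positive. For a view $I$ of player $i$ in $\Gamma'$, define $w_\sigma(I)$ and $w_\sigma(I,a)$ using the weights

$$w_\sigma(z)=\Pr\nolimits_\sigma(z)\,u_i(z)$$

on the runs of $\Gamma'$. These are polynomials in $\sigma$, and $\sum_a w_\sigma(I,a)=w_\sigma(I)$. If $\sigma$ is completely mixed, then $w_\sigma(I)>0$ by P2 and P3.

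Enumerate $\mathcal G$, fix $n\ge2$, and let $\varepsilon=1/n$. Fix uniform play at all views outside the first $n$ games. At the finitely many remaining views, let $\sigma_I$ range over the distributions with all entries at least $\varepsilon/|M_I|$. The resulting set of profiles is nonempty, compact, convex, and finite-dimensional. It is mapped continuously into itself by updating these views according to

$$
\sigma_I(a)\;\longmapsto\;(1-\varepsilon)\frac{w_\sigma(I,a)}{w_\sigma(I)}+\frac{\varepsilon}{|M_I|}. \tag{2}
$$

Let $\sigma^n$ be a fixed point, with Bayes beliefs $\mu^n$. Dropping the last term of (2) shows that $\sigma^n$ satisfies (1), with $w=w_{\sigma^n}$ and $\lambda=1-1/n$, at every view in the first $n$ games.

The pairs $(\sigma^n,\mu^n)$ lie in a countable product of finite-dimensional simplices. Hence a subsequence converges pointwise to a pair $(\sigma,\mu)$, which is consistent by construction.

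Now let $I$ be a view of $i$ in $\Gamma'$, and let $\tau$ be a local strategy of $i$ in $\Gamma'$. Let $\mathcal J$ be the family of $i$'s views in $\Gamma'$, and define $L$ from $\sigma^n$ and $\tau$ as in Lemma A.1. By P1, switching to $\tau$ multiplies $\Pr_{\sigma^n}(z\mid h)$ by $L(z)$ whenever $h\in I$ is a prefix of $z$. Therefore

$$
\mathrm{EU}(\sigma^n/\tau,\mu^n\mid I)=\frac{\sum_{z\text{ through }I}w_{\sigma^n}(z)L(z)}{\Pr_{\sigma^n}(I)},
\qquad
\mathrm{EU}(\sigma^n,\mu^n\mid I)=\frac{w_{\sigma^n}(I)}{\Pr_{\sigma^n}(I)}.
$$

Once $\Gamma'$ is among the first $n$ games, Lemma A.1 gives

$$
(1-1/n)^{|\mathcal J|}\;\mathrm{EU}(\sigma^n/\tau,\mu^n\mid I)\le \mathrm{EU}(\sigma^n,\mu^n\mid I).
$$

Since $\Gamma'$ is finite, $\mathrm{EU}(\cdot,\cdot\mid I)$ is a polynomial in finitely many coordinates. Passing to the limit along the subsequence gives sequential rationality. ∎

### A.2 PROOF OF THEOREMS 4.1 AND 4.2

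**Theorem 4.1:** *Suppose that $\Gamma$ has perfect recall and countably many players, and satisfies (a) and (b). If $\mathcal K$ is a possibility system with every $\mathcal K(I)$ finite, then $\Gamma$ has a conditional sequential equilibrium with respect to $\mathcal K$.*

**Proof:** Write $V_i(\rho\mid h)=\sum_z\Pr_\rho(z\mid h)u_i(z)$, and let $U_i(\rho)$ be its value at the empty history. For an information set $I$ of $i$, a strategy $\tau$ of $i$, and a distribution $\nu$ on $\mathcal K(I)$, define the *gain*

$$
G_{I,\tau}(\rho,\nu)=\sum_{h\in\mathcal K(I)}\nu(h)\bigl(V_i(\rho/\tau\mid h)-V_i(\rho\mid h)\bigr).
$$

Suppose that the strategies outside a finite set $D$ of players are fixed. No run meets an information set twice, so the players in $D$ may draw all their moves in advance. By (a), $\Pr_\rho(\cdot\mid h)$ is then a mixture of finitely many fixed distributions, with weights that are polynomials in $\rho_D$. In particular, $V_i(\rho\mid h)$ is a polynomial in $\rho_D$, and its series converges absolutely, uniformly in $\rho_D$.

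*Step 1: approximate equilibria.* Enumerate the information sets and fix $n$. We find a completely mixed profile $\sigma^n$ such that, under its Bayes beliefs $\mu^n$, all gains at the first $n$ information sets are at most $3/n$.

Call the players who move at these sets *active*, and let the others play uniformly. Truncate the active players' payoffs at a high level. By uniform convergence, the level can be chosen so that, whatever the active players do, $V_i(\rho\mid h)$ changes by at most $1/n$ at the finitely many histories $h$ appearing in these gains. Equal payoffs stay equal, so $\mathcal K$ remains a possibility system. After adding a constant, it thus suffices to achieve gains of at most $1/n$ when the active players' payoffs lie in an interval $[1,B]$.

Call a history *live* for $i$ if none of its prefixes, itself included, lies in $J\setminus\mathcal K(J)$ for an information set $J$ of $i$. Player $i$'s payoff is constant on the runs extending any given history that is not live. Let $J^\circ\subseteq\mathcal K(J)$ be the set of live histories in $J$.

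For active $i$, let $\mathcal J_i$ consist of the nonempty sets $J^\circ$, where $J$ is an information set of $i$ that has at least two moves or is among the first $n$. This family is finite by (a). It has perfect recall because $\Gamma$ does and prefixes of live histories are live.

Choose $\varepsilon\in(0,1)$ so that $\bigl((1-\varepsilon)^{-|\mathcal J_i|}-1\bigr)B\le1/n$ for every active $i$. Apply the map (2) at the information sets represented in these families, using $w_\sigma(J^\circ,a)/w_\sigma(J^\circ)$ as the ratio, and fix uniform play elsewhere. The numerator and denominator are again polynomials, and the denominator is positive. So there is a fixed point $\sigma^n$, and it satisfies (1) with $\lambda=1-\varepsilon$.

Let $I$ be one of the first $n$ information sets, belonging to $i$, and let $\tau$ be a strategy of $i$. Histories outside $I^\circ$ contribute nothing to the gain, so assume that $I^\circ\ne\emptyset$. The payoff from $\tau$ is unchanged if $i$ returns to $\sigma^n$ as soon as the history ceases to be live. With $L$ defined from the family $\mathcal J_i$, Lemma A.1 therefore gives

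$$
\Pr\nolimits_{\sigma^n}(\mathcal K(I))\,G_{I,\tau}(\sigma^n,\mu^n_I)
=\sum_{z\text{ through }I^\circ}w_{\sigma^n}(z)\bigl(L(z)-1\bigr)
\le\bigl((1-\varepsilon)^{-|\mathcal J_i|}-1\bigr)\,w_{\sigma^n}(I^\circ).
$$

Since $w_{\sigma^n}(I^\circ)\le B\Pr_{\sigma^n}(\mathcal K(I))$, the gain is at most $1/n$.

*Step 2: the limit.* Return to the original payoffs, and pass to a subsequence along which $(\sigma^n,\mu^n)$ converges pointwise to $(\sigma,\mu)$. Each $\mu_I$ is a probability distribution because $\mathcal K(I)$ is finite. So $(\sigma,\mu)$ is consistent.

Fix an information set $I$ of $i$ and a strategy $\tau$ of $i$. Let $D$ be a finite set containing $i$, the players on whom $U_i$ depends, and all players who move along the histories in $\mathcal K(I)$. Consider any profile $\rho$ with $\rho_D$ completely mixed, and let $\nu$ be its Bayes belief on $\mathcal K(I)$. Let $\rho'$ use $\tau$ at $I$ and at the information sets of $i$ that follow $I$, and agree with $\rho$ elsewhere.

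By perfect recall, $\rho$ and $\rho'$ give the same probability to each history in $I$ and to each run avoiding $I$. As $u_i$ is constant on the runs through $I\setminus\mathcal K(I)$,

$$
U_i(\rho')-U_i(\rho)=\Pr\nolimits_\rho(\mathcal K(I))\,G_{I,\tau}(\rho,\nu).
$$

The left side, the positive number $\Pr_\rho(\mathcal K(I))$, and $\nu$ all depend only on $\rho_D$. Hence, for large $n$,

$$
G_{I,\tau}\bigl((\sigma^n_D,\sigma_{-D}),\mu^n_I\bigr)=G_{I,\tau}(\sigma^n,\mu^n_I)\le 3/n.
$$

The expression on the left is a fixed polynomial in $(\sigma^n_D,\mu^n_I)$. In the limit, $G_{I,\tau}(\sigma,\mu_I)\le0$, which is sequential rationality. ∎

**Theorem 4.2:** *There is a game with perfect recall and countably many players that satisfies (a) and (b) and has no sequential equilibrium.*

**Proof:** The players are senders $S_1,S_2,\dots$, receivers $R_1,R_2,\dots$, and an observer. Each has one information set.

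Nature picks a pair $(k,j)$, with $k\ge1$ and $j\in\{k,k+1\}$, with probability $2^{-k-1}$. Sender $S_j$, who is not told $k$, chooses *in* or *out*. The move *out* ends the game. After *in*, the observer, who is told neither $k$ nor $j$, makes his only available move. Then $R_k$, who is not told $j$, guesses whether $j$ is $k$ or $k+1$. All payoffs are $0$, except for the following payoffs after *in*.

- If $j=k$, then $S_j$ gets $-1$, and $R_k$ gets $2$ if her guess is right.
- If $j=k+1$, then $S_j$ gets $1$ if the guess is wrong, and $R_k$ gets $1$ if it is right.

Perfect recall and (a) are clear. The expected payoff of $S_j$ depends only on $S_j$ and, for $j\ge2$, on $R_{j-1}$. That of $R_k$ depends only on $R_k$, $S_k$, and $S_{k+1}$. So (b) holds.

Suppose that there is a sequential equilibrium. Let $x_j$ be the probability that $S_j$ plays *in*, and let $p_k$ be the probability that $R_k$ guesses $k$. The move *in* is worth $-1$ to $S_1$ and $(2p_k-1)/3$ to $S_{k+1}$. Thus $x_1=0$. If $x_k=0$ and $x_{k+1}>0$, then $R_k$ is sure that $j=k+1$. This gives $p_k=0$, so $S_{k+1}$ strictly prefers *out*, a contradiction. By induction, every $x_k$ is $0$.

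Since *out* is optimal for $S_{k+1}$, we have $p_k\le1/2$. So the guess $k+1$ is optimal for $R_k$, who must consider $j=k+1$ at least twice as likely as $j=k$. Along a completely mixed sequence witnessing consistency, it follows that $\lim_n x^n_k/x^n_{k+1}\le1/2$.

Along the same sequence, the observer's belief $\mu^n(k,j)$ is proportional to $2^{-k}x^n_j$. Therefore

$$
\mu^n(k,k)=\frac{2x^n_k}{x^n_{k+1}}\,\mu^n(k+1,k+1),
\qquad
\mu^n(k,k+1)=2\,\mu^n(k+1,k+1).
$$

By the first equation, the limiting beliefs $\mu(k,k)$ are nondecreasing in $k$. They are summable, so they are all $0$. By the second equation, every $\mu(k,k+1)$ is $0$ as well. The observer's belief is then not a probability distribution, a contradiction. ∎
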